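# A short proof of root-$n$ normality for fused kernel-spline estimation with a functional single index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Ma and Wang (2015) fit a generalized partially linear model with a time varying single index by nesting a kernel smoother inside a regression spline. Their main theorem gives a root-$n$ expansion and a normal limit for the linear coefficient. We derive the expansion from one linearization, without expanding any profile estimator, and we also prove that the estimating equations have a root. The theorem cannot be proved exactly as printed. Its variance omits a covariance, and it admits numbers of knots for which root-$n$ consistency fails. We give a counterexample on each point. The corrected theorem uses additional regularity conditions and a narrower range of tuning parameters. This range contains the tuning that Jiang, Ma and Wang recommend, and at their bandwidth the restriction on the knots is sharp up to a logarithm.

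## 1. Introduction

Single index models reduce a multivariate regression to a smooth function of one score. In longitudinal studies the weights that form the score may change with time, so that one unknown function sits inside another. This paper gives a short analysis of the parametric part of such a model.

We observe $n$ independent and identically distributed subjects, and we usually drop the subject index. A subject has $M$ visits. Visit $k$ takes place at time $T_k\in[0,\tau]$ and yields a response $D_k$ and covariates $X_k\in\mathbb R^{d_\beta}$ and $Z_k\in\mathbb R^{d_w}$. The model is
$$
D_k=H[m_0\{w_0(T_k)^{\rm T}Z_k\}+\beta_0^{\rm T}X_k]+\epsilon_k , \tag{1}
$$
where $\epsilon_k$ has mean zero given all covariates and times of the subject. The link $H$ is known, and the entries of $w_0(t)$ are positive and sum to one. The dependence among the errors of a subject is unspecified.

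For constant $w_0$ and independent responses, (1) is the model of Carroll et al. (1997). Longitudinal versions were studied with kernels by Chen et al. (2015) and with splines by Zhang et al. (2026), but in both the index is constant. Jiang, Ma and Wang (2015), henceforth JMW, let the index vary. They estimate $m_0$ by splines, $w_0$ by a kernel and $\beta_0$ by profiling. Their Theorem 2, on $\widehat\beta$, is our subject, and we know of no proof other than theirs. That proof expands the nested profile estimators and their derivatives, through at least eleven lemmas in a supplement. We work from the main article only and use none of those lemmas.

Our proof treats the three estimating equations as one system. We integrate the kernel equation against a suitable function of time and subtract it from each of the other two. The error in $\widehat w$ cancels to first order, so we need only its size and a Lipschitz bound. What remains is a triangular linear system in $(\beta,m)$, which gives the existence, the rate and the expansion together.

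The ingredients are known. The multiplier is a form of the correction term of Newey (1994). Entropy bounds for a function evaluated at an estimated function appear in Mammen, Rothe and Schienle (2012), and Cheng, Zhou and Huang (2014) use empirical processes and weighted projections for spline estimating equations with clustered data. We remove derivatives by integration by parts, as in Powell, Stock and Stoker (1989), and obtain roots from Brouwer's theorem, as in Aitchison and Silvey (1958). Our second counterexample rests on a leave-in bias of the kind studied by Cattaneo and Jansson (2018).

Section 2 sets out the equations and the corrected theorem. Section 3 shows that the printed theorem fails, and Section 4 discusses the limits of our result. The proofs are in Appendices A and B.

## 2. The estimating equations and their solution

### 2.1. Notation

Like JMW, we eliminate the last coordinate of $w$. Let $\omega$ collect the others and put $Y_k=(Z_{kj}-Z_{kd_w})_{j<d_w}$. The index is then $u_k(\omega)=Z_{kd_w}+\omega^{\rm T}Y_k$. Define
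$$
U_l(t)=u_l\{\omega_0(t)\},\qquad \Theta_l(t)=H'[m_0\{U_l(t)\}+\beta_0^{\rm T}X_l],
$$
and write $U_l=U_l(T_l)$, $\Theta_l=\Theta_l(T_l)$ and $Q_l=Y_lm_0'(U_l)$.

The working covariance is $\Omega$, and $\Omega^{lk}$ are the entries of its inverse. The average over subjects is $\mathbb P_n$, and $\|\cdot\|$ is the norm of $L_2[0,1]$. The space $\mathcal S_n$ consists of the splines of a fixed order with $N$ interior knots, and $K_h=h^{-1}K(\cdot/h)$. For a quantity $G_k$ attached to each visit, $E_t(G_k)$ is the density defined by
$$
E\sum_kG_k\,v(T_k)=\int_0^\tau E_t(G_k)\,v(t)\,dt\quad\text{for all bounded }v .
$$

The limiting weights of the residuals are
$$
\alpha_k=\sum_l\big[Y_lm_0'\{U_l(T_k)\}-\eta\{U_l(T_k),T_k\}\big]\Theta_l(T_k)\Omega^{lk},\qquad
\chi_k[A]=\sum_lA_l\Theta_l\Omega^{lk}.
$$
We further set
$$
B(t)=E_t(\alpha_k\Theta_kQ_k^{\rm T}),\quad
\rho(t)=B(t)^{-1}E_t(\alpha_k\Theta_kX_k^{\rm T}),\quad
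c_l=X_l-\zeta(U_l)-\rho(T_l)^{\rm T}Q_l,
$$
$$
\psi_A(t)=E_t(\chi_k[A]\Theta_kQ_k^{\rm T})B(t)^{-1},\qquad
F=E\sum_k\chi_k[c]\Theta_kc_k^{\rm T}.
$$
Here $\eta$ and $\zeta$ are the weighted projections onto functions of the index. That is, for all $t$ and all $\varphi\in L_2[0,1]$,
$$
E_t\{\alpha_k\Theta_k\varphi(U_k)\}=0,\qquad E\sum_k\chi_k[c]\Theta_k\varphi(U_k)=0. \tag{2}
$$
In the notation of JMW, $\zeta=\delta-\gamma$, and our $B$ absorbs their factor $f_T$. We read their $\eta$ as a projection at each fixed time, as in their condition (A6). We give $\rho$ the sign that comes from implicit differentiation of Step 2 below.

### 2.2. Estimation procedure

JMW write Steps 2 and 3 with matrices $V=L\Omega L^{\rm T}$, where $L$ is block diagonal with column vectors as blocks. Such a $V$ is usually singular. When the blocks are nonzero, however, every generalized inverse satisfies $L^{\rm T}V^-L=\Omega^{-1}$, and the equations reduce to those below.

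JMW also replace the derivatives of the profile estimators by their leading terms, which are represented here by $\eta,\zeta,\rho$. We write $\widehat\eta,\widehat\zeta,\widehat\rho$ for the functions actually used. They may be the leading terms themselves or preliminary estimates from the same data.

For $\beta\in\mathbb R^{d_\beta}$ and $m\in\mathcal S_n$, let $\xi_k(\omega)=m\{u_k(\omega)\}+\beta^{\rm T}X_k$ and
$$
R_{lk}(\omega,\omega')=H'\{\xi_l(\omega)\}\,\Omega^{lk}\,[D_k-H\{\xi_k(\omega')\}].
$$
For a function $\omega(\cdot)$, put $\widehat u_l=u_l\{\omega(T_l)\}$ and $\widehat R_{lk}=R_{lk}\{\omega(T_l),\omega(T_k)\}$.

*Step 1.* For every $\phi\in\mathcal S_n$,
$$\Psi_1(\phi)=\mathbb P_n\sum_{l,k}\phi(\widehat u_l)\widehat R_{lk}=0 .$$

*Step 2.* For every $t\in[0,\tau]$, the vector $\omega(t)$ is a zero of
$$\Psi_2(t,\omega)=\mathbb P_n\sum_{l,k}K_h(T_k-t)\big[Y_lm'\{u_l(\omega)\}-\widehat\eta\{u_l(\omega),t\}\big]R_{lk}(\omega,\omega).$$

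*Step 3.*
$$\Psi_3=\mathbb P_n\sum_{l,k}\big\{X_l-\widehat\zeta(\widehat u_l)-\widehat\rho(T_l)^{\rm T}Y_lm'(\widehat u_l)\big\}\widehat R_{lk}=0 .$$

The output of the profiling procedure solves all three steps at once. This is the only property of profiling that we use.

### 2.3. Asymptotic properties

Put
$$
\nu=\{\log n/(nh)\}^{1/2},\qquad r_n=h+\nu,\qquad s_n=(N/n)^{1/2}+Nr_n^2 .
$$
Distributional conditions are understood given $M$. The first six conditions follow those of JMW.

- **(A1)** $K$ is a compactly supported density with mean zero.
- **(A2)** $nh^2\to\infty$ and $nh^4\to0$.
- **(A3)** $Z_k$ is bounded and $w_0\in C^1$. Uniformly over $\omega$ in a neighborhood of the range of $\omega_0$, the index $u_k(\omega)$ takes values in $[0,1]$, with a Lipschitz density bounded away from zero.
- **(A4)** $m_0\in C^q$ for an integer $q>3$, the spline order is at least $q$, and $M$ is bounded.
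- **(A5)** All knot spacings are of order $1/N$. Also $Nn^{-1/(2q+1)}\to\infty$ and $N^3/n\to0$.
- **(A6)** $F$ and $B(t)$, $t\in[0,\tau]$, are nonsingular.

JMW print $o(1/N)$ for the spacings, which is impossible because the spacings sum to one. We state (A6) directly for the matrices that their theorem inverts. The following conditions are additions to their list.

- **(B1)** $X_k$ is bounded. The conditional mean of $\exp(|\epsilon_k|/C)$, given the covariates and times, is bounded for some $C$. The link is $C^2$ with $H'\ne0$, and $K$ has a Lipschitz derivative.
- **(B2)** The times are independent of the covariates and have a Lipschitz joint density on $[0,\tau]^M$. The matrix $\Omega$ is a Lipschitz function of the covariates and times, with eigenvalues bounded away from zero.
- **(B3)** If a function $\pi$ of the subject's covariates is bounded by one and has Lipschitz constant one, then $u\mapsto E\{\pi\mid U_l(t)=u\}$ is Lipschitz, uniformly in $\pi$, $l$ and $t$.
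- **(B4)** $\eta$ is $C^2$ and $\zeta$ is Lipschitz. With probability tending to one, the $C^2$ norm of $\widehat\eta$ and the Lipschitz norms of $\widehat\zeta,\widehat\rho$ are at most $C$, and each function is uniformly within $Cr_n$ of its target.
- **(R)** $N^4/n\to0$ and $\sqrt n\,(r_n^2+N^3r_n^4)\to0$.

The second sentence of (B4) is automatic when the leading terms themselves are used. JMW recommend $h\asymp n^{-1/3}$ and $N\asymp n^{1/5}\log^2n$. At that bandwidth (R) says exactly that $N=o(n^{1/4})$, so their choice is covered.

**Theorem 1.** *Assume (A1)–(A6), (B1)–(B4) and (R). With probability tending to one, Steps 1–3 have a solution, and it can be chosen so that*
$$
|\widehat\beta-\beta_0|+\|\widehat m-m_0\|=O_p(s_n),\qquad \|\widehat w-w_0\|_\infty=O_p(r_n). \tag{3}
$$
*Let $S_1=\sum_k\chi_k[c]\epsilon_k$ and $S_2=\sum_k\psi_c(T_k)\alpha_k\epsilon_k$. Every solution satisfying (3) obeys*
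$$
\sqrt n(\widehat\beta-\beta_0)=F^{-1}\frac1{\sqrt n}\sum_{i=1}^n(S_{1i}-S_{2i})+o_p(1). \tag{4}
$$
*Consequently $\sqrt n(\widehat\beta-\beta_0)\to N(0,\Sigma)$ in distribution, where*
$$\Sigma=F^{-1}E\{(S_1-S_2)(S_1-S_2)^{\rm T}\}F^{-1}.$$

Formula (4) is the expansion in Theorem 2 of JMW. Their first sum is that of $S_1$. Their second sum, due to $\widehat w$, is that of $S_2$, once its conditional expectation is taken visit by visit given the time. Their third sum carries the factor $\mathbf G(m_0)$, whose columns are $E\sum_k\chi_k[c]\Theta_k\phi(U_k)$ for B-splines $\phi$. It vanishes by (2). Their variance, however, contains $E(S_1S_1^{\rm T})+E(S_2S_2^{\rm T})$ and no cross terms.

## 3. Evaluation on an example

We now show that both the change of variance and a restriction on $N$ are needed. Take $M=1$, $d_\beta=1$, $d_w=2$, $\tau=1$ and the identity link. Let $U,T$ be uniform on $[0,1]$, let $X,V$ be uniform on $\{-1,1\}$, and let $e$ be standard normal, all independent. With $y(u)=u(1-u)$, set
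$$
Y=(1+V)y(U),\qquad Z=(U+Y/2,\;U-Y/2)^{\rm T},\qquad w_0=(1/2,1/2)^{\rm T},
$$
$$
m_0(u)=2u,\qquad \Omega^{-1}=W=1+X(T-1/2),\qquad \epsilon=\sigma e .
$$
Use the leading terms themselves, a smooth even kernel, $h=n^{-1/3}$, and cubic splines with equally spaced knots.

**Proposition 1.** *Conditions (A1)–(A6) and (B1)–(B4) hold in both of the following cases.*

*(a) Let $\sigma^2=1+V/2$ and $N\asymp n^{1/5}$. Then (R) holds and $\Sigma=295/288$, while the formula without cross terms gives $335/288$.*

*(b) Let $N=\lceil n^{1/4}\log n\rceil$. There is a continuous function $\varsigma$ with $|\varsigma|\le1/2$ such that, for $\sigma^2=1+X\varsigma(U)$, Steps 1–3 have uniformly consistent solutions for which $\sqrt n(\widehat\beta-\beta_0)$ is not bounded in probability.*

In this example $\rho=\zeta=0$. The projection $\eta$ is the same whether or not it is weighted, and whether or not it is pooled over time. The proposition therefore does not depend on the readings chosen in Section 2.1.

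## 4. Conclusion and discussion

The nesting of the two smoothers can be handled by one cancellation, with no expansion of $\widehat w$ and no derivative of a profile estimator. The argument allows a general link, unequal cluster sizes and a misspecified working covariance, and it needs only one derivative of $w_0$.

Theorem 1 is not the printed statement, which Proposition 1 rules out. We have not shown that (B1)–(B4) or the second half of (R) are necessary. That half follows from the first when $h=n^{-a}$ with $5/16\le a<3/8$. We have not verified (B4) for a particular preliminary estimate, nor treated a version of Step 2 in which $\eta$ is pooled over time. The pointwise limit laws of $\widehat w$ and $\widehat m$ are separate results of JMW and are not considered here.

## Appendix A. Proof of Theorem 1

### A.1. Preliminaries

Throughout, $n$ is large and $C$ is a constant that may change from line to line. Put $\bar\epsilon=1+\sum_k|\epsilon_k|$. Until the last paragraph of this appendix we do not assume (R). Instead, $r$ and $s$ are any sequences with
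$$
r\ge r_n,\quad Nr\log n\to0,\quad (N/n)^{1/2}+Nr^2=o(s),\quad s\le r,\quad N^{3/2}s\nu\le r. \tag{5}
$$

There is $\widetilde m\in\mathcal S_n$ with $\|(\widetilde m-m_0)^{(j)}\|_\infty\le CN^{j-q}$ for $j\le2$ [Schumaker (2007), Chapter 6]. By (A5), $N^{-q}\le(N/n)^{1/2}$ and $N^{1-q}\le n^{-1/3}\le r$. We write $\beta=\beta_0+b$ and $m=\widetilde m+g$, with $\theta=(b,g)$ in the ball
$$\mathcal B=\{(b,g):|b|^2+\|g\|^2\le s^2\}.$$

For $\phi\in\mathcal S_n$, define the step function $\bar\phi$ on each knot interval as the maximum of $|\phi|$ over that interval and its neighbors. Equivalence of norms on polynomials gives, for $j\le2$ and $|u'-u|=O(r)=o(1/N)$,
$$
|\phi^{(j)}(u')|\le CN^j\bar\phi(u),\qquad \|\bar\phi\|\le C\|\phi\|,\qquad \|\bar\phi\|_\infty\le C\sqrt N\|\phi\|. \tag{6}
$$
By (B2) and (A6), the functions $B^{-1}$, $\rho$ and $\psi_c$ are bounded and Lipschitz. We write $A=\phi$ for $A_l=\phi(U_l)$. The index has a bounded density, so $|\psi_\phi|\le C\|\phi\|$, and by (6) the Lipschitz constant of $\psi_\phi$ is at most $CN\|\phi\|$.

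Finally, if $\pi$ is as in (B3) and $\varphi\in C^1$, then
$$
\big|E[\pi Y_l\varphi'\{U_l(t)\}]\big|\le C\int_0^1|\varphi| . \tag{7}
$$
Indeed, $u_l(\omega)\in[0,1]$ for all $\omega$ near $\omega_0(t)$, which forces $|Y_l|\le C\min\{U_l(t),1-U_l(t)\}$. Hence $E\{\pi Y_l\mid U_l(t)=u\}$ times the density of $U_l(t)$ is Lipschitz and vanishes at $0$ and $1$. Integration by parts gives (7). By (B2), the bound also holds given the times.

### A.2. The kernel equation

**Lemma 1.** *For each sufficiently large constant $C_1$, the following holds with probability tending to one. For all $\theta\in\mathcal B$ and $t\in[0,\tau]$, the function $\Psi_2(t,\cdot)$ has exactly one zero $\omega_0(t)+v_\theta(t)$ with $|v_\theta(t)|\le C_1r$. This zero is continuous in $\theta$, and $v_\theta$ has Lipschitz constant at most $Cr/h$.*

*Proof.* Let $\mathcal K$ be $K$ or $K'$, and let $\pi$ range over finitely many fixed bounded functions of the covariates and times. With probability tending to one, uniformly in $t$, in $|\omega-\omega_0(t)|\le C_1r$ and in splines $\phi$ with $\|\phi\|\le1$,
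$$
\begin{aligned}
&|(\mathbb P_n-E)\mathcal K_h(T_k-t)\pi|+|\mathbb P_n\mathcal K_h(T_k-t)\pi\epsilon_k|\le C\nu,\\
&|\mathbb P_n\mathcal K_h(T_k-t)\pi\,\phi^{(j)}\{u_l(\omega)\}\epsilon_k|\le CN^{j+1/2}\nu\qquad(j=1,2),\\
&\mathbb P_n|\mathcal K_h(T_k-t)|\,\bar\epsilon\,\bar\phi\{U_l(T_k)\}^2\le C .
\end{aligned}\tag{8}
$$
Each line follows from Bernstein's inequality on a net of mesh $n^{-C}$.

- In the first line, the variance and the subexponential scale are $O(1/h)$, and the log cardinality of the net is $O(\log n)$.
- In the second, these quantities are $O(N^{2j}/h)$, $O(N^{j+1/2}/h)$ and $O(N\log n)$. The resulting bound is $CN^{j+1/2}\nu(1+N\nu)$, and $N\nu\to0$.
- In the third, first replace $\bar\phi^2$ by the indicator of a knot interval. The mean is $O(1/N)$ and the deviation is $O(\nu/\sqrt N+\nu^2)=O(1/N)$. Then sum over the intervals, using (6).

Write $\Psi_2=\mathbb P_n\sum_kK_h(T_k-t)\widehat\alpha_k\widehat\epsilon_k$, where $\widehat\epsilon_k=D_k-H\{\xi_k(\omega)\}$, and put $G=\sum_l\bar g\{U_l(T_k)\}$. Then $G=o(1)$ uniformly. By the last line of (8), the kernel averages of $\bar\epsilon$, $\bar\epsilon G$ and $\bar\epsilon G^2$ are $O(1)$, $O(s)$ and $O(s^2)$. On the support of the kernel, (6) gives $\widehat\epsilon_k=\epsilon_k+O(r+G)$ and
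$$
\widehat\alpha_k=\alpha_k+\sum_lY_lg'\{u_l(\omega)\}\Theta_l(T_k)\Omega^{lk}+O\{(1+NG)(r+G)\}.
$$
Thus $|\Psi_2|\le C(\nu+N^{3/2}s\nu+r)\le Cr$, and at $\omega=\omega_0(t)$ the constant does not depend on $C_1$. The same estimate with $K'$, together with the bound on $\partial_t\widehat\eta$, gives $|\partial_t\Psi_2|\le Cr/h$.

Next we differentiate in $\omega$. By (B4) and interpolation, $\partial_u\widehat\eta\to\partial_u\eta$ uniformly. Therefore
$$
\partial_\omega(\widehat\alpha_k\widehat\epsilon_k)=-\alpha_k\Theta_kQ_k^{\rm T}
+\Big[\pi_k+\sum_lY_lY_l^{\rm T}g''\{u_l(\omega)\}\Theta_l(T_k)\Omega^{lk}\Big]\epsilon_k
+\bar\epsilon\,O\{o(1)+NG+N^2G^2\},
$$
where the fixed bounded matrix $\pi_k$ is $\partial_\omega\widehat\alpha_k$ evaluated at the true functions and at $t=T_k$. Since $Ns\to0$ and $N^{5/2}s\nu\le Nr\to0$, (8) yields
$$
\partial_\omega\Psi_2=-\kappa(t)B(t)+o(1),\qquad \kappa(t)=\int_0^\tau K_h(t'-t)\,dt' .
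$$
The kernel has mass on both sides of zero, so $\kappa$ is bounded away from zero.

For large $C_1$, the map $\omega\mapsto\omega+\{\kappa(t)B(t)\}^{-1}\Psi_2(t,\omega)$ is therefore a contraction of the ball $|\omega-\omega_0(t)|\le C_1r$ into its interior. This gives the unique zero. The implicit function theorem gives the continuity and the Lipschitz bound. ∎

### A.3. A maximal inequality

Let $\mathcal V$ be the set of tuples $\mathbf v=(v,\widehat\eta,\widehat\zeta,\widehat\rho)$ of nonrandom functions that obey the bounds in Lemma 1 and (B4). A unit ball of Lipschitz functions on an interval, or of $C^2$ functions on a rectangle, has entropy at most $C/x$ at radius $x$ in the supremum norm [van der Vaart and Wellner (1996), Theorem 2.7.1]. As $r\ge h$, the entropy of $\mathcal V$ at radius $xr$ is at most $C/(hx)$.

**Lemma 2.** *Let $z$ range over a set of diameter $O(1)$ in a Euclidean space of dimension $O(N)$, and let $\delta\ge1/n$. Suppose that, for $\mathbf v,\mathbf v'\in\mathcal V$,*
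$$
|f_{z,\mathbf v}|\le L_z,\qquad |f_{z,\mathbf v}-f_{z,\mathbf v'}|\le L_z\|\mathbf v-\mathbf v'\|_\infty/r,\qquad |f_{z,\mathbf v}-f_{z',\mathbf v}|\le n^C\bar\epsilon|z-z'|,
$$
*where $EL_z^2\le C\delta^2$ and $L_z\le C\delta\sqrt N\bar\epsilon$. Then $E\sup_{z,\mathbf v}|(\mathbb P_n-E)f_{z,\mathbf v}|\le C\delta r$.*

*Proof.* We use Lemma 19.34 of van der Vaart (1998). If a class has envelope $\bar f$, $L_2$ bracketing entropy at most $J(\cdot)\ge1$, and $Ef^2<a^2$ for all its members, then
$$
\sqrt n\,E\sup|(\mathbb P_n-E)f|\le C\int_0^a\sqrt{J(x)}\,dx+C\sqrt n\,E\big[\bar f\,1\{\bar f>a\sqrt{n/J(a)}\}\big].
$$
For $x\le1$, combine an $xn^{-C-1}$-net for $z$ with an $xr$-net for $\mathbf v$. The brackets $f_{z,\mathbf v}\pm x(L_z+\bar\epsilon/n)$ at the net points cover the class and have size $O(x\delta)$. The logarithm of their number is at most $CN\log(n/x)+C/(hx)\le C/(hx)$.

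Take $a=C\delta$. The integral is then $O(\delta h^{-1/2})$. Since $E\bar\epsilon^4<\infty$, the last term is $O\{\delta h^{-1/2}N^2/(nh)\}$, and $N^2/(nh)\to0$. The claim follows because $(nh)^{-1/2}\le r$. ∎

### A.4. The cancellation

For $A=c$ or $A=\phi$, put
$$
\psi_A^h(t')=\int_0^\tau\psi_A(t)K_h(t'-t)\,dt,\qquad \ell_k[A]=\chi_k[A]-\psi_A^h(T_k)\alpha_k .
$$
Let $\dot c_l$ and $\dot\alpha_k$ be the changes in $c_l$ and $\alpha_k$ when the factor $m_0'$ is replaced by $m_0'+g'$:
$$
\dot c_l=-\rho(T_l)^{\rm T}Y_lg'(U_l),\qquad \dot\alpha_k=\sum_lY_lg'\{U_l(T_k)\}\Theta_l(T_k)\Omega^{lk}.
$$
Set $\dot\ell_k=\chi_k[\dot c]-\psi_c^h(T_k)\dot\alpha_k$. For any weights $\ell_k$, define
$$
\mathcal L(\ell)=\mathbb P_n\sum_k\ell_k\epsilon_k-E\sum_k\ell_k\Theta_k\Delta_k,\qquad \Delta_k=X_k^{\rm T}b+(m-m_0)(U_k).
$$

**Lemma 3.** *Let $\omega=\omega_0+v$. Uniformly over $\theta\in\mathcal B$, $\mathbf v\in\mathcal V$ and splines $\phi$ with $\|\phi\|\le1$,*
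$$
\Psi_3-\int_0^\tau\psi_c(t)\Psi_2\{t,\omega(t)\}\,dt=\mathcal L(\ell[c])+\mathcal L(\dot\ell)+O_p(r^2+N^2sr^2), \tag{9}
$$
$$
\Psi_1(\phi)-\int_0^\tau\psi_\phi(t)\Psi_2\{t,\omega(t)\}\,dt=\mathcal L(\ell[\phi])+O_p(Nr^2), \tag{10}
$$
*and $\mathcal L(\dot\ell)=O_p(Ns^2)$.*

*Proof.* **A common form.** Extend $\psi_A$ by zero and substitute $t=T_k-hx$ in the integrals. They become averages over $x$ with density $K$. The bounds below are uniform in $x$ and hold in expectation, so they can be integrated over $x$.

Each coordinate of the left sides is now built from finitely many terms $\mathbb P_nf$, with
$$
f=\pi\,\widehat a\,H'(\widehat\xi_l)\{D_k-H(\widehat\xi_k)\}.
$$
Here $\widehat u_j$ and $\widehat\xi_j$, for $j=l,k$, are evaluated at $\omega(T_j)$ in Steps 1 and 3, and at $\omega(T_k-hx)$ in Step 2. Their reference values $U_j^*,\Theta_j^*$ are $U_j,\Theta_j$ in Steps 1 and 3, and $U_j(T_k),\Theta_j(T_k)$ in Step 2. In all cases
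$$
U_k^*=U_k,\qquad \widehat u_j=U_j^*+Y_j^{\rm T}d_j,\qquad |d_j|\le Cr,
$$
and $d_j$ depends on the subject only through the times.

The factor $\pi$ collects $\Omega^{lk}$ and entries of $X_l$, $Y_l$ and $\psi_A(T_k-hx)$. It is bounded, and for fixed times it is Lipschitz in the covariates. The factor $\widehat a$ is an entry of one of the functions in the table, where $\Lambda=r+\bar g(U_l^*)+\bar g(U_k)$.

| Type | $\widehat a$ | $L/(C\bar\epsilon)$ | $\delta$ |
|---|---|---|---|
| I | $1,\ \widehat\zeta(\widehat u_l),\ \widehat\eta(\widehat u_l,T_k-hx),\ \widetilde m'(\widehat u_l),\ \widehat\rho(T_l)\widetilde m'(\widehat u_l)$ | $\Lambda$ | $r$ |
| II | $\phi(\widehat u_l)$ | $Nr\bar\phi(U_l^*)$ | $Nr$ |
| III | $g'(\widehat u_l),\ \widehat\rho(T_l)g'(\widehat u_l)$ | $N^2r\bar g(U_l^*)$ | $N^2sr$ |

Type II occurs only in (10). In type III, $\pi$ contains an entry of $Y_l$. Let $a$ be obtained from $\widehat a$ by putting $U_l^*,\eta,\zeta,\rho,m_0'$ in place of $\widehat u_l,\widehat\eta,\widehat\zeta,\widehat\rho,\widetilde m'$ and setting $x=0$. Let $f^0=\pi a\Theta_l^*\epsilon_k$.

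**The random part.** By (6), $E\Lambda^2\le Cr^2$ and $\Lambda\le C\sqrt Nr$. Each $\widehat\xi_j$ is within $C\Lambda$ of $\xi_j^*=m_0(U_j^*)+\beta_0^{\rm T}X_j$, and it is Lipschitz in $\mathbf v$ with constant $C(1+N\bar g(U_j^*))\le C\Lambda/r$.

Combining this with (6) for $\widehat a$, we see that $f-f^0$ satisfies Lemma 2, with $z=(b,g,\phi)$ and with $L,\delta$ as in the table. Since $Ef^0=0$,
$$
\mathbb P_nf=\mathbb P_nf^0+Ef+O_p(\delta r).
$$

**The mean.** Taylor's formula gives
$$
Ef=-E\{\pi a\Theta_l^*\Theta_k(\widehat\xi_k-\xi_k^*)\}+O\{E(L\Lambda)\},\qquad E(L\Lambda)\le C\delta r,
$$
$$
\widehat\xi_k-\xi_k^*=\Delta_k+\{g(\widehat u_k)-g(U_k)\}+Q_k^{\rm T}d_k+O(r^2).
$$
The term $\Delta_k$ combines with $\mathbb P_nf^0$ to form $\mathcal L$. The term $O(r^2)$ contributes $O(\delta r)$.

The difference $g(\widehat u_k)-g(U_k)$ is $O\{Nr\bar g(U_k)\}$, so it contributes $O(\delta r)$ in types II and III. In type I, write it as $g'(U_k)Y_k^{\rm T}d_k+O\{N^2r^2\bar g(U_k)\}$ and apply (7) given the times. Its contribution is $O(sr+N^2sr^2)$.

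The term $Q_k^{\rm T}d_k$ contributes $O(sr)$ in type III, again by (7). Put $\Gamma=\psi_AB$. Summed over types I and II, the contribution of $Q_k^{\rm T}d_k$ to the left side of (9) or (10) is exactly
$$
-\int_0^\tau\Gamma v+\int_0^\tau\!\!\int_0^\tau K_h(t'-t)\psi_A(t)B(t')\{v(t)+\omega_0(t)-\omega_0(t')\}\,dt'\,dt. \tag{11}
$$
Replacing $B(t')$ by $B(t)$ costs $O(hr)$. The terms in $v$ then cancel up to $O(hr)$, because $\kappa=1$ outside a set of length $O(h)$.

For the rest of (11), put $t'=t+hx$ and use $\omega_0(t')-\omega_0(t)=hx\int_0^1\omega_0'(t+\lambda hx)\,d\lambda$. A shift of $t$ gives
$$
\int_{t,\,t+hx\in[0,\tau]}\Gamma(t)\{\omega_0(t+hx)-\omega_0(t)\}\,dt=hx\int_0^\tau\Gamma\omega_0'+O\{h^2(1+\operatorname{Lip}\Gamma)\}.
$$
The first term on the right integrates to zero against $K$. Hence (11) is $O(r^2)$ for $A=c$ and $O(Nr^2)$ for $A=\phi$.

This proves (9). As $Ns\to0$, it also proves (10) up to an extra term $-\mathcal L(\psi_\phi^h\dot\alpha)$.

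**The terms containing $g'$.** The expectations in $\mathcal L(\dot\ell)$ and $\mathcal L(\psi_\phi^h\dot\alpha)$ are $O(s\|g'\|)=O(Ns^2)$. For the sample averages, expand $g$ and $\phi$ in an orthonormal basis $(\phi_j)$ of $\mathcal S_n$. We have $\sum_j\|\phi_j'\|^2\le CN^3$ by (6). We also have $\sum_j|\psi^h_{\phi_j}(t)|^2\le C$, since $|\psi^h_\phi(t)|\le C\|\phi\|$.

The Cauchy–Schwarz and Markov inequalities now bound both averages, uniformly, by $O_p\{s(N^3/n)^{1/2}\}=O_p(Ns^2)$. Since $Ns^2\le Nr^2$, the proof is complete. ∎

### A.5. Existence and expansion

Insert $v=v_\theta$ from Lemma 1. Step 2 then holds, and the integrals in Lemma 3 vanish. Identify $\mathcal S_n$ with its dual, so that $\Phi(\theta)=(\Psi_3,\Psi_1)$ is a continuous map from $\mathcal B$ to $\mathbb R^{d_\beta}\times\mathcal S_n$.

Expanding in the basis $(\phi_j)$ gives $\sup_{\|\phi\|\le1}|\mathbb P_n\sum_k\ell_k[\phi]\epsilon_k|=O_p\{(N/n)^{1/2}\}$. Lemma 3 and (2) therefore give, uniformly on $\mathcal B$,
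$$
\Phi(\theta)=-\mathcal J\theta+O_p\{(N/n)^{1/2}+Nr^2\}. \tag{12}
$$
Here $F_h=E\sum_k\ell_k[c]\Theta_kX_k^{\rm T}$ and
$$
\mathcal J\theta=\Big(F_hb,\ \ \phi\mapsto E\sum_k\ell_k[\phi]\Theta_kX_k^{\rm T}b+E\sum_{l,k}\phi(U_l)\Theta_l\Omega^{lk}\Theta_kg(U_k)\Big).
$$
The function $\psi_c^h$ tends to $\psi_c$ boundedly on $(0,\tau)$. The definitions of $\psi_c$ and $\rho$, followed by (2), show that
$$
F_h\to E\sum_k\chi_k[c]\Theta_k\{X_k-\rho(T_k)^{\rm T}Q_k\}^{\rm T}=F .
$$
At $\phi=g$, the last expectation in $\mathcal J$ is at least $\|g\|^2/C$. Thus $\mathcal J$ is bounded and block triangular, and its inverse is uniformly bounded.

By (5) and (12), the map $\theta\mapsto\theta+\mathcal J^{-1}\Phi(\theta)$ sends $\mathcal B$ into itself with probability tending to one. Brouwer's theorem gives a zero of $\Phi$, which solves Steps 1–3. By (12), every zero in $\mathcal B$ has norm $O_p\{(N/n)^{1/2}+Nr^2\}$. By (9) and (2), it satisfies
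$$
F_hb=\mathbb P_n\sum_k\ell_k[c]\epsilon_k+\mathcal L(\dot\ell)+O_p(r^2+N^2sr^2). \tag{13}
$$

Now assume (R) and take $r=r_n$. Then $r^2+Ns_n^2=o(n^{-1/2})$ and $(Nr)^4=o(n^{-1/4})$. Also $N^3s_n^2\to0$, and $s_n=o(r)$ because $r\ge n^{-1/3}$. If $s/s_n\to\infty$ slowly enough, then (5) holds and $Ns^2=o(n^{-1/2})$. This proves existence with the rates (3). Conversely, a solution satisfying (3) is a zero of $\Phi$ in $\mathcal B$ with probability tending to one, by the uniqueness in Lemma 1. Since $N^2sr^2\le Ns^2$, the last two terms of (13) are $o_p(n^{-1/2})$. Replacing $\psi_c^h$ by $\psi_c$ changes the first term by a centered average with variance $o(1/n)$. This proves (4), and the central limit theorem gives the normal limit. ∎

## Appendix B. Proof of Proposition 1

The index is $u(\omega)=U+(\omega-1/2)(1+V)y(U)$. For $|\omega-1/2|\le1/4$ and either value of $V$, it is a smooth bijection of $[0,1]$ in $U$, with derivative in $[1/2,3/2]$. This gives (A3). A conditional mean given $U$ is an average over the four values of $(X,V)$, which gives (B3).

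Put $\widetilde T=T-1/2$. We have $Ey(U)=1/6$, $Ey(U)^2=1/30$, $E\widetilde T^2=1/12$ and $E\widetilde T^4=1/80$. Direct calculation gives
$$
\eta=2y,\quad \alpha=2WVy(U),\quad B=\tfrac2{15},\quad \rho=\zeta=0,\quad c=X,\quad F=1,\quad \psi_c(t)=\tfrac52(t-\tfrac12).
$$
The remaining conditions are immediate, with $q=4$. Moreover $S_1=WX\epsilon$ and $S_2=5\widetilde TWVy(U)\epsilon$.

*Part (a).* For $\sigma^2=1+V/2$,
$$
ES_1^2=\frac{13}{12},\qquad ES_2^2=\frac{25}{30}\Big(\frac1{12}+\frac1{80}\Big)=\frac{23}{288},\qquad E(S_1S_2)=\frac5{72}.
$$
Hence $ES_1^2+ES_2^2=335/288$, whereas $E(S_1-S_2)^2=295/288$.

*Part (b).* Take $r=n^{-1/3}\log^4n$, $s=n^{-3/8}\log n$ and $\widetilde m=m_0$. Then (5) holds, so Appendix A.5 provides a solution in $\mathcal B$ that satisfies (13). It is uniformly consistent, by Lemma 1 and (6).

Write $\widetilde O$ for orders up to powers of $\log n$. We have
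$$
Nr^2=\widetilde O(n^{-5/12}),\qquad Ns^2=\widetilde O(n^{-1/2}),\qquad r^2+N^2sr^2=\widetilde O(n^{-13/24}).
$$
In particular, (13) gives $b=\widetilde O_p(n^{-1/2})$. Here $\dot\ell=-\psi_c^h(T)WYg'(U)$. The expectation in $\mathcal L(\dot\ell)$ is $O(s^2)$, by (7) applied to $g$ and to $g^2$. Therefore
$$
F_hb=-\mathbb P_n\psi_c^h(T)WYg'(U)\epsilon+O_p(n^{-1/2}).
$$

Let $\lambda_j=\mathbb P_nW\phi_j(U)\epsilon$ and $\mu_j=\mathbb P_n\psi_c^h(T)WY\phi_j'(U)\epsilon$. By (10) and the bound $\sum_j|\psi^h_{\phi_j}|^2\le C$, the coefficient vector of $g$ is within $\widetilde O_p(n^{-5/12})$ of $\lambda$ in Euclidean norm. Also $|\mu|=O_p\{(N^3/n)^{1/2}\}=\widetilde O_p(n^{-1/8})$. As $5/12+1/8>1/2$,
$$
F_hb=-\lambda^{\rm T}\mu+O_p(n^{-1/2}).
$$

The quadratic form $\lambda^{\rm T}\mu$ in the errors has kernel $\sum_j\phi_j(u)\phi_j'(u')$. This kernel has squared $L_2$ norm $O(N^3)$ and is $O(N^2)$ on the diagonal. Hence
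$$\operatorname{var}(\lambda^{\rm T}\mu)=O(N^3/n^2+N^4/n^3)=o(1/n).$$
Put $\Xi=\sum_j\phi_j^2$. Since $K$ is even, $E\{\psi_c^h(T)W^2\}=0$, while $E\{\psi_c^h(T)W^2X\}\to5/12$. With $\sigma^2=1+X\varsigma(U)$ we obtain
$$
\sqrt n\,F_hb=-\frac{5/24+o(1)}{\sqrt n}\int_0^1y\,\varsigma\,\Xi'+O_p(1). \tag{14}
$$

On a knot interval $I\subset[1/4,3/4]$, the function $\Xi$ is a polynomial of degree six. Its leading coefficient is
$$
\sum_j(\phi_j'''/6)^2=\sup_{\phi\in\mathcal S_n,\ \|\phi\|=1}(\phi'''/6)^2\ge N^7/C,
$$
as one sees by taking for $\phi$ a normalized B-spline whose support contains $I$. Equivalence of norms on polynomials gives $\int_I|\Xi'|\ge N/C$. Summing over these intervals, $\int_0^1y|\Xi'|\ge N^2/C$.

The functionals $\varsigma\mapsto n^{-1/2}\int y\varsigma\Xi'$ on $C[0,1]$ thus have norms at least $(\log n)^2/C$. By the uniform boundedness principle they are unbounded at some fixed $\varsigma$, which we rescale so that $|\varsigma|\le1/2$. For this $\varsigma$, (14) and $F_h\to1$ show that $\sqrt n\,b$ is not bounded in probability. ∎

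## References

Aitchison, J. and Silvey, S. D. (1958). Maximum-likelihood estimation of parameters subject to restraints. *Ann. Math. Statist.* **29** 813–828.

Carroll, R. J., Fan, J., Gijbels, I. and Wand, M. P. (1997). Generalized partially linear single-index models. *J. Amer. Statist. Assoc.* **92** 477–489.

Cattaneo, M. D. and Jansson, M. (2018). Kernel-based semiparametric estimators: Small bandwidth asymptotics and bootstrap consistency. *Econometrica* **86** 955–995.

Chen, J., Li, D., Liang, H. and Wang, S. (2015). Semiparametric GEE analysis in partially linear single-index models for longitudinal data. *Ann. Statist.* **43** 1682–1715.

Cheng, G., Zhou, L. and Huang, J. Z. (2014). Efficient semiparametric estimation in generalized partially linear additive models for longitudinal/clustered data. *Bernoulli* **20** 141–163.

Jiang, F., Ma, Y. and Wang, Y. (2015). Fused kernel-spline smoothing for repeatedly measured outcomes in a generalized partially linear model with functional single index. *Ann. Statist.* **43** 1929–1958.

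Mammen, E., Rothe, C. and Schienle, M. (2012). Nonparametric regression with nonparametrically generated covariates. *Ann. Statist.* **40** 1132–1170.

Newey, W. K. (1994). The asymptotic variance of semiparametric estimators. *Econometrica* **62** 1349–1382.

Powell, J. L., Stock, J. H. and Stoker, T. M. (1989). Semiparametric estimation of index coefficients. *Econometrica* **57** 1403–1430.

Schumaker, L. L. (2007). *Spline Functions: Basic Theory*, 3rd ed. Cambridge Univ. Press.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Zhang, T., Wang, Y., Lu, Y. and Ran, M. (2026). Block empirical likelihood inference for longitudinal generalized partially linear single-index models. arXiv:2602.14981.
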